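# Deterministic Polarization Entanglement from Atomic Biphotons via Multiport OAM-to-Spin Mapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that fixed, passive optics can convert the unevenly weighted orbital angular momentum (OAM) entanglement of a biphoton into maximal polarization entanglement with the highest probability that local operations and classical communication allow. Each photon leaves through one of several single-mode ports, and the two port numbers identify the polarization state. For Schmidt weights $\lambda_1\ge\lambda_2\ge\cdots$ with $\lambda_2+\lambda_3\le1/2$, a class containing every Gaussian biphoton, the optimal yield is $\min\{1,2(1-\lambda_1)\}$. No feed-forward or auxiliary photon is needed, and the threshold $1/2$ is sharp. For an isotropic Gaussian source of Schmidt number four, lossless mapping of the $l=\pm1$ subspace yields 29.6%, and no local converter with a single fixed output state exceeds 60%. Our interface yields 88.9% with six modes, 95.5% with ten, and 100% in the limit of many modes.

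---

Spontaneous four-wave mixing (SFWM) in cold atoms produces photon pairs whose bandwidth suits atomic quantum memories. In a double-$\Lambda$ medium the polarizations are usually fixed by the transitions, while the transverse modes are entangled in orbital angular momentum (OAM). Since single-mode fibers carry polarization qubits, an interface between the two degrees of freedom is needed.

Such interfaces exist for two-dimensional OAM spaces [1–3]. Wan *et al.* built a cavity down-conversion source that emits an OAM Bell state and transferred that state to polarization with almost no loss [2]. Lin, Ma, Shiu, and Chen realized the transfer for a cold-atom source without modifying the source, obtaining all four Bell states with fidelities of 92–94% [3]. Their interface keeps only the $l=\pm1$ pairs. The strong $l=0$ component and all higher modes are discarded, a loss that would remain with perfect optics.

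Entanglement theory allows much more. If the largest Schmidt weight of a pure state is $\lambda_1$, local operations and classical communication (LOCC) produce a Bell pair with optimal probability [4–6]

$$
Y_{\rm LOCC}=\min\{1,\,2(1-\lambda_1)\}. \tag{1}
$$

Explicit protocols follow from Hardy's method of areas [7], which Fong, Tullu, and Lau recently applied to two-mode squeezed states [8]. In these protocols, a measurement on one side determines which two modes hold the qubit on the other side. Moving that qubit into polarization requires holding the photon and reconfiguring its optics according to a message. Protocols that prepare a fixed state without communication avoid this step but are weaker [9,10].

Here we reach Eq. (1) with optics that is never reconfigured. Both photons are reduced to polarization qubits before any message is sent. Communication serves only to identify afterward which maximally entangled state was delivered. Output ports have been used in this way when the input already contains a maximally entangled pair of path qubits [11,12]. Our construction needs no degeneracy of the Schmidt spectrum. It combines Hardy's pairing of weights on one side with a quantum eraser [13] on the other, designed to serve all pairings at once. To our knowledge, it is the first passive interface to attain Eq. (1) for generic multimode biphotons.

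We consider one photon pair with fixed polarizations and a known pure spatial state

$$
|\psi\rangle=\sum_j\sqrt{\lambda_j}\,|j\rangle_s|j\rangle_{as},\qquad \lambda_1\ge\lambda_2\ge\cdots,\quad \sum_j\lambda_j=1 . \tag{2}
$$

For a rotationally symmetric source, $j$ stands for an OAM index and a radial index, but no symmetry is required. The Stokes and anti-Stokes photons pass through linear converters $A$ and $B$, with $\|A\|,\|B\|\le1$. Each converter has finitely many output ports, and each port is one spatial mode with two polarizations. Any such map on finitely many modes can be assembled from a mode sorter [14,15], a beam-splitter network [16], and a half-wave plate and polarizing beam splitter for each port.

Let $A_m$ and $B_n$ be the parts of the converters leading to ports $m$ and $n$. The polarization amplitudes for this pair of ports form the $2\times2$ matrix

$$
W_{mn}=A_mCB_n^{T},\qquad C={\rm diag}(\sqrt{\lambda_j}). \tag{3}
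$$

We call an interface *exact* if every nonzero $W_{mn}$ is proportional to a unitary matrix. Every transmitted pair is then maximally entangled, and no combination of ports has to be rejected. The *yield* is $Y=\sum_{mn}{\rm Tr}\,W_{mn}^\dagger W_{mn}$. We write $Y_*$ for its supremum over exact interfaces.

The mechanism is already visible in the three modes that dominate the source of Ref. [3],

$$
c_0|0,0\rangle+c_1\bigl(|1,1\rangle+|-1,-1\rangle\bigr), \tag{4}
$$

where the labels are OAM indices and we take $|c_0|^2\ge2|c_1|^2$. On both sides we send $l=0$ to $H$ and $l=\pm1$ to $V$. With ports $m,n=\pm1$, we choose

$$
\begin{aligned}
A_m&=\tfrac1{\sqrt2}\Bigl[\,|H\rangle\langle0|+|V\rangle\bigl(\langle1|+m\langle-1|\bigr)\Bigr],\\
B_n&=\tfrac{c_1}{c_0}|H\rangle\langle0|+|V\rangle\langle n| .
\end{aligned} \tag{5}
$$

The anti-Stokes converter separates $l=+1$ from $l=-1$, whereas the Stokes converter makes them interfere. The ports therefore do not reveal whether the pair was born with zero or nonzero OAM. Each pair of ports has amplitude $c_1(|HH\rangle\pm|VV\rangle)/\sqrt2$, with the minus sign only for $m=n=-1$. The yield is $4|c_1|^2$, twice the entire population of the $l=\pm1$ subspace.

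Our main result extends this to an arbitrary spectrum. Let $T_k=\lambda_1+\cdots+\lambda_k$.

*For every state (2) and every $k\ge3$, there is an exact interface that uses the $k$ leading modes, has at most $2k$ ports per side, and has yield*

$$
Y_k=\min\{T_k,\;2(T_k-\lambda_1),\;2(T_k-\lambda_2-\lambda_3)\}. \tag{6}
$$

*Consequently,*

$$
Y_*=Y_{\rm LOCC}\qquad\text{whenever}\qquad\lambda_2+\lambda_3\le\tfrac12 . \tag{7}
$$

*For states of Schmidt rank three, $Y_*=Y_3=2\min\{\lambda_1,1-\lambda_1\}$.*

The proofs are given in Secs. I and II of the Supplemental Material. Equation (7) follows from Eq. (6) by letting $k\to\infty$ and using the upper bound (1). When $\lambda_1$ and $\lambda_2+\lambda_3$ are both at most $T_k/2$, the converters are lossless on the collected modes, and every collected pair emerges maximally entangled.

The condition in Eq. (7) is mild. It holds if $\lambda_1\ge1/2$, if $\lambda_1\le1/4$, or if the Schmidt number $K=1/\sum_j\lambda_j^2$ is at least $16/3$. It also holds for every Gaussian amplitude, including anisotropic ones. The rank-three formula shows that the constant $1/2$ cannot be raised. For three equal weights, LOCC succeeds with certainty but $Y_*=2/3$. This is the worst case: since $\lambda_2+\lambda_3\le2/3$, Eq. (6) gives $Y_*\ge\frac23Y_{\rm LOCC}$ for every pure state.

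The outputs are among the four standard Bell states whenever $\lambda_1\ge T_k/2$ or $\lambda_1+\lambda_4\le T_k/2$. Otherwise they may differ from these by a known rotation of one photon's linear polarization. For Gaussian amplitudes, a simpler version emits only $|\Phi^\pm\rangle$ and comes within $2(1-T_k)$ of $Y_{\rm LOCC}$.

To quantify the gain, we compare with the best possible versions of the earlier approaches. An exact interface with one port, such as an ideal version of those in Refs. [2,3], obeys $Y\le2\lambda_2$. An interface with any number of ports but one fixed output state obeys $Y\le2\sum_j\lambda_{2j}$. We evaluate these bounds for the double-Gaussian model [17,18],

$$
\lambda_{p,l}=(1-q)^2q^{2p+|l|},\qquad K=\Bigl(\frac{1+q}{1-q}\Bigr)^2, \tag{8}
$$

where $p$ is the radial index and $0<q<1$. The values of $q$ in Table I are illustrative and are not fitted to Ref. [3].

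**Table I.** Optimal yields of maximally entangled pairs for the spectrum (8).

| Interface | Yield | $q=1/10$ | $q=1/3$ | $q=1/2$ |
|---|---|---|---|---|
| One port ($l=\pm1$ mapping) | $2q(1-q)^2$ | 16.2% | 29.6% | 25% |
| Any fixed output state | $2q/(1+q^2)$ | 19.8% | 60% | 80% |
| This work, equal to the LOCC limit | $\min\{1,2q(2-q)\}$ | 38% | 100% | 100% |

One-port mapping never exceeds $8/27$ in this model, and a fixed output state never allows unit yield. Our yield tends to one as soon as $K\ge(2\sqrt2-1)^2\approx3.34$.

A few modes give most of the gain. At $q=1/3$, the ten leading weights are $27,9,9,3,3,3,1,1,1,1$ in units of $4/243$. Sending the first mode to $H$ and the next five to $V$ gives $Y=8/9$, three times the one-port limit. Adding two of the four weakest modes to each polarization gives $Y=232/243\approx95.5\%$. The number of ports in Eq. (6) is also necessary up to a constant factor, because a yield of $T_k$ requires at least $k/2$ ports when $\lambda_k>0$.

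The fidelity is stable under imperfections. Suppose that the actual spatial state $\rho$ satisfies $\langle\psi|\rho|\psi\rangle\ge1-\epsilon$ and that each converter is within $\delta$ of its design in operator norm. If $Y'$ is the actual yield, the mean fidelity of the transmitted pairs with their designated states obeys

$$
F\ge1-\frac{(\sqrt\epsilon+2\delta)^2}{Y'}, \tag{9}
$$

whatever the number of modes. Polarization-independent loss after a port leaves each conditional state unchanged.

The improvement is in yield at ideal unit fidelity, and we claim no measured fidelity. The scheme requires coherence among all collected modes, including coherence between $l=0$ and $l=\pm1$, which the tomography of Ref. [3] did not probe. Multipair emission is neglected. The ports must remain distinguishable, for example as separate fibers, and their numbers must eventually be compared. In key distribution [19] with standard Bell-state outputs, this amounts to a classical relabeling of bits. Port numbers read at the final detectors are not, however, setting-independent heralds for a device-independent Bell test.

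In summary, fixed linear optics can turn a nonmaximally entangled multimode biphoton into maximally entangled polarization pairs as efficiently as any adaptive local protocol, provided that $\lambda_2+\lambda_3\le1/2$. For Gaussian sources the method extends to $d$ output levels, such as time bins, with yield tending to one whenever $\lambda_1\le1/d$. For states of rank at least four with $\lambda_2+\lambda_3>1/2$, we have shown that $2(1-\lambda_2-\lambda_3)\le Y_*\le1$, and the exact value remains open.

*Data availability*—No experimental or numerical data were generated.

**References**

[1] E. Nagali *et al.*, Phys. Rev. Lett. **103**, 013601 (2009).
[2] P. Wan *et al.*, arXiv:2502.05572.
[3] C.-W. Lin, Y.-T. Ma, J.-S. Shiu, and Y.-F. Chen, arXiv:2512.11625.
[4] H.-K. Lo and S. Popescu, Phys. Rev. A **63**, 022301 (2001).
[5] M. A. Nielsen, Phys. Rev. Lett. **83**, 436 (1999).
[6] G. Vidal, Phys. Rev. Lett. **83**, 1046 (1999).
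[7] L. Hardy, Phys. Rev. A **60**, 1912 (1999).
[8] P.-T. Fong, R. Tullu, and H.-K. Lau, arXiv:2603.12682.
[9] B. He and J. A. Bergou, arXiv:0708.4184.
[10] I. George and E. Chitambar, arXiv:2301.04735.
[11] Y.-B. Sheng and F.-G. Deng, Phys. Rev. A **82**, 044305 (2010).
[12] X.-H. Li, arXiv:1010.5301.
[13] M. O. Scully and K. Drühl, Phys. Rev. A **25**, 2208 (1982).
[14] R. Fickler *et al.*, arXiv:1402.2423.
[15] N. K. Fontaine *et al.*, Nat. Commun. **10**, 1865 (2019).
[16] M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).
[17] C. K. Law and J. H. Eberly, Phys. Rev. Lett. **92**, 127903 (2004).
[18] F. M. Miatto, T. Brougham, and A. M. Yao, Eur. Phys. J. D **66**, 183 (2012).
[19] C. H. Bennett, G. Brassard, and N. D. Mermin, Phys. Rev. Lett. **68**, 557 (1992).
[20] L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A **183**, 14 (1993).
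[21] C. H. Bennett, H. J. Bernstein, S. Popescu, and B. Schumacher, Phys. Rev. A **53**, 2046 (1996).
[22] A. Botero and B. Reznik, Phys. Rev. A **67**, 052311 (2003).
[23] S. Kakeya, Sci. Rep. Tôhoku Imp. Univ. **3**, 159 (1914).

---

# Supplemental Material

## I. Construction of the mode converters

This section proves Eq. (6). We first reduce the design of the anti-Stokes converter to a choice of vectors and then treat three exhaustive cases. Modes of zero weight are omitted. We write $T=T_k$, $\lambda(S)=\sum_{j\in S}\lambda_j$, and $\rho_k=\sum_{j\le k}\lambda_j|j\rangle\langle j|$. Both converters block all modes with $j>k$.

The reduction is a form of the Hughston–Jozsa–Wootters construction [20]. Suppose that unnormalized Stokes vectors $x_n,y_n$ satisfy

$$
R\equiv\sum_n\bigl(|x_n\rangle\langle x_n|+|y_n\rangle\langle y_n|\bigr)\le\rho_k . \tag{S1}
$$

Define

$$
B|j\rangle=\lambda_j^{-1/2}\sum_n\bigl(\langle j|x_n\rangle\,|n,H\rangle+\langle j|y_n\rangle\,|n,V\rangle\bigr). \tag{S2}
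$$

Then $B^\dagger B=(\rho_k^{-1/2}R\rho_k^{-1/2})^T\le I$, so $B$ is a valid converter. It is lossless on the collected modes when $R=\rho_k$. Moreover,

$$
(I\otimes B)|\psi\rangle=\sum_n\bigl(|x_n\rangle|n,H\rangle+|y_n\rangle|n,V\rangle\bigr), \tag{S3}
$$

so the columns of $W_{mn}$ are $A_mx_n$ and $A_my_n$. The interface is exact if these two columns are orthogonal and of equal length for all $m,n$. If $A$ is an isometry on the collected modes, the yield is ${\rm Tr}\,R$.

Below, $\chi_j(m)=\pm1$ with $m=1,\dots,M$ denotes a column of the Walsh–Hadamard matrix of order $M$, a power of two. Distinct columns are orthogonal, and one column is constant.

**Case 1: $\lambda_1\ge T/2$ or $\lambda_2+\lambda_3\ge T/2$.**

We give a construction for an arbitrary partition of the modes into sets $S_H$ and $S_V$. Put $L=\min\{\lambda(S_H),\lambda(S_V)\}$. As in Procrustean filtering [21], scale down the heavier set to obtain weights $\mu_j\le\lambda_j$ that sum to $L$ in each set.

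Following Hardy [7], divide the interval $[0,L]$ twice, once into pieces of lengths $\mu_i$ with $i\in S_H$ and once into pieces of lengths $\mu_j$ with $j\in S_V$. Let $w_{ij}$ be the length of the overlap of pieces $i$ and $j$. Then

$$
\sum_jw_{ij}=\mu_i,\qquad\sum_iw_{ij}=\mu_j, \tag{S4}
$$

and at most $k-1$ overlaps are nonzero. For each of them introduce an anti-Stokes port with

$$
x=\sqrt{w_{ij}}\,|i\rangle,\qquad y=\sqrt{w_{ij}}\,|j\rangle . \tag{S5}
$$

This gives $R=\sum_j\mu_j|j\rangle\langle j|\le\rho_k$.

Let $M$ be the least power of two not smaller than $\max\{|S_H|,|S_V|\}$. Assign distinct Walsh columns within each set, and define

$$
A_m|j\rangle=\frac{\chi_j(m)}{\sqrt M}\,|P_j\rangle, \tag{S6}
$$

where $P_j=H$ on $S_H$ and $P_j=V$ on $S_V$. This is an isometry with $M<2k$ ports. Each block equals $\sqrt{w_{ij}/M}\,{\rm diag}[\chi_i(m),\chi_j(m)]$ and therefore describes $|\Phi^\pm\rangle$. The yield is

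$$
Y=2\min\{\lambda(S_H),\lambda(S_V)\}. \tag{S7}
$$

If $\lambda_1\ge T/2$, take $S_H=\{1\}$ to obtain $2(T-\lambda_1)$. If $\lambda_2+\lambda_3\ge T/2$, take $S_V=\{2,3\}$ to obtain $2(T-\lambda_2-\lambda_3)$. In each situation this is the minimum in Eq. (6).

In the remaining cases $\lambda_1<T/2$ and $\lambda_2+\lambda_3<T/2$. Hence $k\ge4$, and we must reach $Y=T$. A partition into equal halves generally does not exist.

**Case 2: $\lambda_1+\lambda_4\le T/2$.**

We share one mode between the two halves. Since $T-\lambda_2-\lambda_3>T/2$, there is a first index $r\ge5$ with $\lambda_1+\sum_{j=4}^r\lambda_j>T/2$. Set

$$
\begin{gathered}
S_H=\{1\}\cup\{4,\dots,r-1\},\qquad S_V=\{2,3\}\cup\{r+1,\dots,k\},\\
b=T/2-\lambda(S_H),\qquad a=\lambda_r-b .
\end{gathered} \tag{S8}
$$

If $b=0$, Eq. (S7) applied to $S_H$ and its complement gives $Y=T$. Otherwise $0<a,b<\lambda_r\le\lambda_4$ and $\lambda(S_V)=T/2-a$.

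Define $\mu_4=\lambda_4-a>0$, $\mu_3=\lambda_3-b>0$, and $\mu_j=\lambda_j$ for the other modes of $S_H\cup S_V$. These weights sum to $L=T/2-\lambda_r$ in each set. Form the overlaps (S4), placing mode 4 at the left end of one division and mode 3 at the right end of the other. Because

$$
\mu_3+\mu_4=\lambda_3+\lambda_4-\lambda_r\le L, \tag{S9}
$$

we have $w_{43}=0$.

With $M$ and $\chi_j$ chosen as in Case 1, the Stokes converter has $M$ main ports,

$$
A_m|j\rangle=\sqrt{\frac{\mu_j}{\lambda_jM}}\;\chi_j(m)|P_j\rangle\quad(j\ne r),\qquad A_m|r\rangle=0. \tag{S10}
$$

It also has two extra ports, labeled $\pm$, that receive only modes $3$, $4$, and $r$:

$$
A_\pm|4\rangle=\sqrt{\frac a{2\lambda_4}}\,|H\rangle,\qquad
A_\pm|3\rangle=\pm\sqrt{\frac b{2\lambda_3}}\,|H\rangle,\qquad
A_\pm|r\rangle=\frac{|V\rangle}{\sqrt2}. \tag{S11}
$$

The images of different modes are orthogonal on the main ports and on the extra ports separately. Each image has unit norm, so $A$ is an isometry.

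For every nonzero overlap $w=w_{ij}$ with $i\ne4$ and $j\ne3$, use the anti-Stokes port (S5). For every other nonzero overlap, use two ports labeled by $\sigma=\pm1$:

$$
\begin{aligned}
i=4:&\quad x=\sqrt{\frac{w\lambda_4}{2\mu_4}}\,|4\rangle, &
y&=\sqrt{\frac w2}\Bigl(|j\rangle+\sigma\sqrt{\frac a{\mu_4}}\,|r\rangle\Bigr),\\
j=3:&\quad x=\sqrt{\frac w2}\Bigl(|i\rangle+\sigma\sqrt{\frac b{\mu_3}}\,|r\rangle\Bigr), &
y&=\sqrt{\frac{w\lambda_3}{2\mu_3}}\,|3\rangle .
\end{aligned} \tag{S12}
$$

The sum over $\sigma$ cancels the off-diagonal terms of $R$. By Eq. (S4), mode $r$ receives weight $a+b=\lambda_r$, and every other mode $j$ receives $\lambda_j$. Thus $R=\rho_k$.

At a main Stokes port, every block is ${\rm diag}[\chi_i(m),\chi_j(m)]$ times $\sqrt{w/M}$ or $\sqrt{w/(2M)}$. At an extra Stokes port, the blocks from Eq. (S5) vanish. Using $w_{43}=0$, the blocks from the two lines of Eq. (S12) are

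$$
\sqrt{\frac{wa}{4\mu_4}}\begin{pmatrix}1&0\\0&\sigma\end{pmatrix},
\qquad
\sqrt{\frac{wb}{4\mu_3}}\begin{pmatrix}0&\pm1\\ \sigma&0\end{pmatrix}. \tag{S13}
$$

All outputs are therefore standard Bell states, and $Y=T$. Each set has at most $k-3$ members, so $M+2\le2k$. The anti-Stokes side has at most $2(k-2)$ ports.

**Case 3: $\lambda_1+\lambda_4>T/2$.**

Put $D=\lambda_1-\lambda_2$ and $h=\sum_{j=3}^k\lambda_j$. The conditions $\lambda_1<T/2$ and $\lambda_2+\lambda_3<T/2$ are respectively equivalent to

$$
D<h,\qquad\lambda_3<D+(h-\lambda_3). \tag{S14}
$$

None of the lengths $D,\lambda_3,\dots,\lambda_k$ exceeds the sum of the others, so they are the sides of a closed planar polygon. Hence there are real angles $\theta_j$ with

$$
\sum_{j=3}^k\lambda_je^{2i\theta_j}=-D . \tag{S15}
$$

Let $M$ be the least power of two not smaller than $k-1$. Give the modes $j\ge3$ distinct nonconstant Walsh columns, and set

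$$
A_m|1\rangle=\frac{|H\rangle}{\sqrt M},\qquad
A_m|2\rangle=\frac{|V\rangle}{\sqrt M},\qquad
A_m|j\rangle=\frac{\chi_j(m)}{\sqrt M}\bigl(\cos\theta_j|H\rangle+\sin\theta_j|V\rangle\bigr). \tag{S16}
$$

This is again an isometry. For each $j\ge3$ introduce an anti-Stokes port with

$$
x_j=\sqrt{\lambda_j}\,|j\rangle,\qquad
y_j=\sqrt{\lambda_j}\bigl(-\sin\theta_j|1\rangle+\cos\theta_j|2\rangle\bigr). \tag{S17}
$$

Equation (S15) gives

$$
\sum_{j=3}^k|y_j\rangle\langle y_j|=\frac{h+D}2|1\rangle\langle1|+\frac{h-D}2|2\rangle\langle2| . \tag{S18}
$$

The two coefficients are $\lambda_1-w$ and $\lambda_2-w$, where $w=\lambda_1+\lambda_2-T/2$. In the present case $w>0$. One further port, with $x_0=\sqrt w\,|1\rangle$ and $y_0=\sqrt w\,|2\rangle$, therefore makes $R=\rho_k$. The blocks are

$$
W_{m0}=\sqrt{\frac wM}\,I,\qquad
W_{mj}=\sqrt{\frac{\lambda_j}M}
\begin{pmatrix}\cos\theta_j&-\sin\theta_j\\ \sin\theta_j&\cos\theta_j\end{pmatrix}
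\begin{pmatrix}\chi_j(m)&0\\0&1\end{pmatrix}. \tag{S19}
$$

All are proportional to unitaries. Thus $Y=T$, with $M<2k$ Stokes ports and $k-1$ anti-Stokes ports. This completes the proof of Eq. (6).

Finally, if $\lambda_2+\lambda_3>1/2$, then $1/4<\lambda_1<1/2$ and $\sum_j\lambda_j^2>1/16+1/8=3/16$. This proves the sufficient conditions on $\lambda_1$ and $K$ given in the main text.

## II. Upper bounds on the yield

Let $W=ACB^T$ be the matrix with blocks $W_{mn}$. We write $s_j$ for singular values in decreasing order and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Since $A$ and $B$ are contractions,

$$
s_j(W)^2\le\lambda_j,\qquad Y=\sum_js_j(W)^2 . \tag{S20}
$$

**Adaptive protocols.** For completeness we derive the known upper bound (1) [4,6]. The fully resolved successful branches of an LOCC protocol are product operators $A_\alpha\otimes B_\alpha$ with $\sum_\alpha A_\alpha^\dagger A_\alpha\otimes B_\alpha^\dagger B_\alpha\le I$. The port pairs of an exact interface are a special case.

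Let $C'$ be $C$ with its first entry set to zero. The amplitude $A_\alpha CB_\alpha^T$ has two equal singular values and differs from $A_\alpha C'B_\alpha^T$ by a matrix of rank at most one. Its probability is therefore

$$
2s_2(A_\alpha CB_\alpha^T)^2\le2\|A_\alpha C'B_\alpha^T\|_2^2 . \tag{S21}
$$

Summing over $\alpha$ gives $Y\le2\|C'\|_2^2=2(1-\lambda_1)$.

**Few ports or a fixed output state.** If one side has $M$ ports, then ${\rm rank}\,W\le2M$, and Eq. (S20) gives $Y\le T_{2M}$. If that side has one port and the interface is exact, the two singular values are equal, so $Y\le2\lambda_2$.

If all ports deliver the same state, then $W=G\otimes U$ for some matrix $G$ and a fixed $2\times2$ unitary $U$. The singular values occur in equal pairs, and

$$
Y\le2\sum_j\lambda_{2j}. \tag{S22}
$$

This bound is reached, in the limit for infinite rank, by sending modes $2j-1$ and $2j$ to port $j$ on both sides and attenuating the stronger one. The same grouping of consecutive weights appears in zero-communication distillation [10].

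**Schmidt rank three.** We show that every exact interface has $Y\le2\lambda_1$. This follows from Eq. (S20) if ${\rm rank}\,W\le2$, so suppose that the range $\mathcal R$ of $W$ is three-dimensional.

Let $G_n$ be the two columns of $W$ belonging to anti-Stokes port $n$, and ignore ports with $G_n=0$. Exactness gives $G_n^\dagger G_n=\tau_nI$. Hence

$$
WW^\dagger=\sum_n\tau_n\Pi_n,\qquad\sum_n\tau_n=Y/2, \tag{S23}
$$

where $\Pi_n$ projects onto the range of $G_n$, a plane in $\mathcal R$.

Choose a Stokes port $m$ with a nonzero block, and let $E$ be the compression to $\mathcal R$ of the projector onto that port. Then $E$ is nonzero and has rank at most two, so it is not a multiple of the identity. Denote its eigenvalues by $e_1\ge e_2\ge e_3$, and fix an eigenvector $u$ for $e_2$.

Because $G_n^\dagger EG_n=W_{mn}^\dagger W_{mn}\propto I$, we have $\Pi_nE\Pi_n=\kappa_n\Pi_n$. Cauchy interlacing gives $\kappa_n\ge e_2\ge\kappa_n$. The Hermitian form $E-e_2I$ therefore vanishes on the range of $\Pi_n$, and it has $u$ in its kernel. If $u$ lay outside that plane, the form would vanish on all of $\mathcal R$, which is impossible.

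Thus $\Pi_nu=u$ for every $n$. Equation (S23) now gives $WW^\dagger u=(Y/2)u$, and Eq. (S20) implies $Y\le2\lambda_1$. Together with Eq. (1) and $1-\lambda_2-\lambda_3=\lambda_1$, this proves $Y_*=Y_3$.

## III. Gaussian biphotons

Every pure bipartite Gaussian wave function is locally unitarily equivalent to a product of two-mode squeezed states and uncorrelated factors [22]. Applied to the transverse coordinates, this gives Schmidt weights

$$
\lambda_{\boldsymbol\nu}=\prod_i(1-q_i)q_i^{\nu_i},\qquad\nu_i=0,1,\dots,\qquad0\le q_i<1 . \tag{S24}
$$

Let $\boldsymbol\nu$ label the $j$th largest weight, assumed nonzero. The weights of all indices $\boldsymbol\nu'\ge\boldsymbol\nu$, compared componentwise, sum to $\lambda_j/\lambda_1$. Apart from $\lambda_j$ itself, they are all strictly smaller than $\lambda_j$. Therefore

$$
\lambda_j\le\lambda_1\sum_{i\ge j}\lambda_i=\lambda_1(1-T_{j-1}). \tag{S25}
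$$

If $\lambda_1\le1/2$, this implies $\lambda_3\le\sum_{i\ge4}\lambda_i$. Adding $\lambda_2\le\lambda_1$ gives $\lambda_2+\lambda_3\le1/2$. The same inequality is immediate if $\lambda_1>1/2$, so Eq. (7) covers all Gaussian amplitudes.

We next construct the simpler interface, allowing $d$ output levels. Suppose that $\lambda_1\le1/d$. Take the modes in order and place each in the currently lightest of $d$ sets, a variant of Kakeya's subsum argument [23]. Before mode $j$ is placed, that set has weight at most $T_{j-1}/d$. By Eq. (S25), its weight afterward is at most $1/d$. No set ever exceeds $1/d$, so after $k$ steps every set has weight at least $1/d-(1-T_k)$.

For $d=2$, Eq. (S7) gives $Y\ge1-2(1-T_k)$ with only $|\Phi^\pm\rangle$ outputs. If instead $\lambda_1>1/2$, Case 1 gives $Y=Y_{\rm LOCC}-2(1-T_k)$ with the same outputs.

For general $d$, scale all sets to the smallest weight $L$ and overlay the $d$ divisions of $[0,L]$. A segment of length $w$ common to modes $j_1,\dots,j_d$ defines an anti-Stokes port, with the $d$ vectors $\sqrt w\,|j_c\rangle$ replacing $x$ and $y$ in Eqs. (S1)–(S3). In Eq. (S6), let $P_j$ be the number of the set containing $j$. Every block is then $\sqrt{w/M}$ times a $d\times d$ diagonal sign matrix. The outputs are maximally entangled in dimension $d$, and $Y=dL\ge1-d(1-T_k)$.

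It remains to evaluate Eq. (S22) for the spectrum (8). The level $g=2p+|l|$ contains $g+1$ modes. A consecutive pair straddles levels $g$ and $g+1$ exactly when $(g+1)(g+2)/2$ is odd, that is, when $g\equiv0,1\pmod4$. Hence

$$
1-2\sum_j\lambda_{2j}=\sum_j(\lambda_{2j-1}-\lambda_{2j})
=(1-q)^3\,\frac{1+q}{1-q^4}=\frac{(1-q)^2}{1+q^2}. \tag{S26}
$$

This gives the second row of Table I. The other rows follow from $\lambda_1=(1-q)^2$ and $\lambda_2=q(1-q)^2$.

## IV. Effect of imperfections

For each pair of ports, take the projector onto the polarization states orthogonal to the designated state. Where $W_{mn}=0$, designate any Bell state. Let $Q$ be the direct sum of these projectors. Exactness means $Q(A\otimes B)|\psi\rangle=0$, so

$$
\|Q(A\otimes B)\sqrt\rho\|_2\le\|(I-|\psi\rangle\langle\psi|)\sqrt\rho\|_2\le\sqrt\epsilon . \tag{S27}
$$

The actual converters $A'$ and $B'$ are contractions within $\delta$ of $A$ and $B$, which gives $\|A'\otimes B'-A\otimes B\|\le2\delta$. By the triangle inequality,

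$$
Y'(1-F)=\|Q(A'\otimes B')\sqrt\rho\|_2^2\le(\sqrt\epsilon+2\delta)^2 . \tag{S28}
$$

This is Eq. (9). For converters that are frequency independent over the biphoton bandwidth, residual correlations between spatial modes and frequency are included by taking $\rho$ to be the reduced spatial state.
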